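\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Fw}{\mathsf F}
\newcommand{\Bw}{\mathsf B}
\newcommand{\dist}{\operatorname{d}}

\begin{document}

\title{The sharp form of Day's Theorem for every $n$, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Day proved that every $n$-distributive variety is $(2n-1)$-modular and asked whether the bound is optimal. P.~Lipparini showed that it is for $n$ even. For $n$ odd the best value was known to be either $2n-2$ or $2n-3$. We prove that it is $2n-2$.

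In the converse direction, we prove that every $r$-modular variety is $r$-Gumm, and is also $r$-distributive if it is congruence distributive. The previous bounds were quadratic in $r$. As a consequence we determine all the pairs of numbers which occur as the distributive (or Gumm) level and the modular level of a variety.

We also find the optimal modular level for every mixed J\'onsson condition, and the optimal bound for $\alpha(\beta\circ\gamma\circ\beta\circ\cdots)$ in $n$-distributive varieties, for every $n$ and every number of factors. All the counterexamples are generated by finite algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Congruence distributivity and congruence modularity of a variety are each equivalent to the existence of a finite sequence of terms satisfying certain equations. For distributivity one has the J\'onsson terms $t_0,\dots,t_n$ \cite{J}. For modularity one has the Day terms $u_0,\dots,u_r$ \cite{D} or, alternatively, the Gumm terms $t_0,\dots,t_n$ \cite{G}. A variety with such a sequence is called \emph{$n$-distributive}, \emph{$r$-modular} or \emph{$n$-Gumm}, respectively, and the least possible index is its \emph{distributive}, \emph{modular} or \emph{Gumm level}. We count terms as in \cite{L}; the definitions are recalled in Section~\ref{prel}.

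How the levels of a variety constrain one another is a question going back to Day's paper. Here we determine exactly how the modular level is related to each of the other two.

\subsection*{From distributivity to modularity}
The known results are the following.

\begin{theorem}\label{known}
Let $n\geq2$.
\begin{enumerate}[(i)]
\item \textup{(Day \cite{D})} Every $n$-distributive variety is $(2n-1)$-modular.
\item \textup{(Lakser, Taylor and Tschantz \cite{LTT}; see \cite[Corollary 8.11]{L})} Every $n$-Gumm variety is $(2n-2)$-modular. In particular, so is every $n$-distributive variety with $n$ odd.
\item \textup{(Lipparini \cite{L})} For $n$ even, the bounds in \textup{(i)} and \textup{(ii)} are optimal.
\end{enumerate}
\end{theorem}

For $n$ odd, \cite[Problem 10.4]{L} asks whether $2n-2$ can be lowered to $2n-3$, the only possibility left by (iii). The examples in \cite{L} have terms satisfying $t_i(x,y,z)=t_{n-i}(z,y,x)$. For $n$ odd, J\'onsson terms with this symmetry exist only in trivial varieties, so a different construction is needed.

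\begin{theorem}\label{odd}
For every odd $n\geq3$ there is an algebra with $3n-2$ elements which generates an $n$-distributive variety that is not $(2n-3)$-modular.
\end{theorem}

This completes the solution of Day's problem.

\subsection*{The converse direction}
Lakser, Taylor and Tschantz \cite{LTT} showed that every $r$-modular variety is $(r^2-r+1)$-Gumm and raised the problem of the best bound. Lipparini \cite[Theorem 8]{LGA} deduced that every $r$-modular congruence distributive variety is $(r^2-r+2)$-distributive. The exact evaluation of the two bounds is \cite[Problem 10.10]{L}; see also \cite[Remark 7]{LGA}. It turns out that no additional term is needed.

\begin{theorem}\label{conv}
Let $r\geq2$. Every $r$-modular variety is $r$-Gumm. Every $r$-modular congruence distributive variety is both $r$-distributive and $r$-alvin.
\end{theorem}

The next theorem shows that there are no further restrictions. In particular, Theorem~\ref{conv} is optimal for every $r$, and the first statement of Theorem~\ref{known}(ii) is optimal for every $n$.

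\begin{theorem}\label{pairs}
Let $n,r\geq2$.
\begin{enumerate}[(i)]
\item There is a variety with distributive level $n$ and modular level $r$ if and only if
\[
n\leq r\leq 2n-1\quad(n\text{ even}),\qquad\qquad n\leq r\leq 2n-2\quad(n\text{ odd}).
\]
\item There is a variety with Gumm level $n$ and modular level $r$ if and only if $n\leq r\leq 2n-2$.
\end{enumerate}
In each case the variety can be chosen to be congruence distributive and generated by a finite algebra.
\end{theorem}

\subsection*{Mixed conditions and longer compositions}
Day's problem has two natural extensions. The first replaces J\'onsson terms by an arbitrary mixed condition in the sense of \cite{KV,L}. Theorem~\ref{mixed} gives a closed formula for the optimal modular level of every such condition.

The second concerns longer relational products. Write $\beta\circ_k\gamma$ for $\beta\circ\gamma\circ\beta\circ\cdots$ with $k$ factors, and let juxtaposition denote intersection. Let $J(n,k)$ be the least $m$ such that every $n$-distributive variety satisfies the congruence identity
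\[
\alpha(\beta\circ_k\gamma)\subseteq\alpha\beta\circ_m\alpha\gamma .
\]
Day's argument bounds $J(n,3)$. Lipparini proved that $J(n,k)\leq(n-1)(k-1)+1$, and he evaluated $J(3,k)$ for $k\geq4$ \cite{jds} and $J(4,k)$ for all $k$ \cite{best}. Partial improvements for larger $n$ appear in \cite{LGA,best}, and the general case is posed as a problem in \cite{jds,best}.

\begin{theorem}\label{spec}
Let $n,k\geq2$ and $j=\lfloor n/2\rfloor$. Then
\[
J(n,k)=\begin{cases} jk & \text{if $k$ is even,}\\ j(k+1)-1 & \text{if $k$ is odd,}\end{cases}
\]
except when $n$ is odd and $k\in\{2,3\}$, in which case $J(n,k)$ is larger by $1$.
\end{theorem}

The lower bounds for $n$ even were outlined in \cite[Remark 10.1]{L}; we include a short proof.

\subsection*{Methods and summary}
The counterexamples are built in Section~\ref{constr}, by defining operations directly on a finite chain.

The positive results are all obtained by starting from a sequence of uncontrolled length and shortening it repeatedly, using the sequence together with a shifted copy of itself. This idea has antecedents. A reduction two steps at a time is used for $n=4$ in \cite{best}. Terms are applied along two parallel sequences, and substitutions are iterated, in the work of Kazda, Kozik, McKenzie and Moore \cite[Section 3]{KKMM}. A result in the same spirit as Theorem~\ref{conv}, to the effect that J\'onsson terms yield equally many directed J\'onsson terms, is due to Lipparini \cite{short}.

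Section~\ref{day} contains the proof of Theorem~\ref{odd} and the results on mixed conditions. Theorem~\ref{conv} is proved in Section~\ref{gumm}, which depends only on Section~\ref{prel}. Theorem~\ref{spec} is proved in Section~\ref{spectrum} and Theorem~\ref{pairs} in Section~\ref{sum}.

\section{A review of the Maltsev conditions}\label{prel}

We denote the join of congruences by $+$ and the transitive closure of a relation $R$ by $R^*$. The relations $R^0$ and $R\circ_0S$ are the identity relation.

Each property on the left below is equivalent, for a variety, to the congruence identity on the right \cite[Remarks 2.5, 2.10 and 7.5]{L}. The reader may take the identities as definitions.
\begin{align*}
&\text{$n$-distributive} && \alpha(\beta\circ\gamma)\subseteq\alpha\beta\circ_n\alpha\gamma\\
&\text{$n$-alvin} && \alpha(\beta\circ\gamma)\subseteq\alpha\gamma\circ_n\alpha\beta\\
&\text{$n$-Gumm} && \alpha(\beta\circ\gamma)\subseteq\alpha(\gamma\circ\beta)\circ(\alpha\gamma\circ_{n-2}\alpha\beta)\\
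&\text{$r$-modular} && \alpha(\beta\circ\alpha\gamma\circ\beta)\subseteq\alpha\beta\circ_r\alpha\gamma\\
&\text{$r$-reversed-modular} && \alpha(\beta\circ\alpha\gamma\circ\beta)\subseteq\alpha\gamma\circ_r\alpha\beta
\end{align*}
Every $n$-alvin variety is $n$-Gumm. For $n$ odd, taking converses and exchanging $\beta$ and $\gamma$ shows that $n$-distributive and $n$-alvin are equivalent. Gumm's Theorem \cite{G} states that every congruence modular variety is $n$-Gumm for some $n$.

A variety is $r$-modular if and only if it has \emph{Day terms} $u_0,\dots,u_r$, that is, terms such that $u_0(x,y,z,w)=x$, $u_r(x,y,z,w)=w$ and
\begin{align}
u_i(x,y,y,x)&=x &&\text{for all $i$,}\label{D0}\\
u_i(x,x,w,w)&=u_{i+1}(x,x,w,w) &&\text{for $i<r$ even,}\label{D1}\\
u_i(x,y,y,w)&=u_{i+1}(x,y,y,w) &&\text{for $i<r$ odd.}\label{D2}
\end{align}

\begin{definition}\label{pattern}
A \emph{pattern} is a nonempty word $P=P_1\dots P_N$ in the letters $\Fw$ (forward) and $\Bw$ (backward). Ternary terms $t_1,\dots,t_N$ are \emph{$P$-terms} if $t_i(x,y,x)=x$ for all $i$, and there are binary terms $b_0,\dots,b_N$ such that $b_0(x,z)=x$, $b_N(x,z)=z$ and
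\begin{align*}
t_i(x,x,z)&=b_{i-1}(x,z), & t_i(x,z,z)&=b_i(x,z) &&\text{if $P_i=\Fw$,}\\
t_i(x,z,z)&=b_{i-1}(x,z), & t_i(x,x,z)&=b_i(x,z) &&\text{if $P_i=\Bw$.}
\end{align*}
\end{definition}

These are the mixed conditions of \cite[Section 8]{L}, described by oriented paths as in \cite{KV}. The projections $t_0$ and $t_n$ are omitted, so $N=n-1$. The pattern $\Fw\Bw\Fw\dots$ of length $n-1$ characterizes $n$-distributivity, and $\Bw\Fw\Bw\dots$ characterizes the $n$-alvin condition.

Every variety with $P$-terms is congruence distributive \cite[Proposition 8.3]{L}. If $t_1,\dots,t_N$ are $P$-terms, then the terms $t_{N+1-i}(z,y,x)$ are $P^{\mathrm{rev}}$-terms, where $P^{\mathrm{rev}}=P_N\dots P_1$.

\section{The main constructions}\label{constr}

\subsection*{Operations on a chain}
A \emph{labelled chain} is a chain $D=\{0,\dots,m\}$, $m\geq1$, whose \emph{steps} $\{s-1,s\}$ are labelled alternately $\beta$ and $\gamma$, beginning with either label. Let $\beta_D$ and $\gamma_D$ be the equivalence relations generated by the $\beta$-steps and by the $\gamma$-steps. They are lattice congruences, and their intersection is the identity relation.

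For an interval $I=[c,c']$ of $D$ and $x\in D$, let $x^I=(x\vee c)\wedge c'$ be the point of $I$ nearest to $x$.

\begin{definition}
Let $P$ be a pattern of length $N$. A \emph{$P$-cover} of $D$ is a pair of sequences
\[
0=c_0\leq c_1\leq\dots\leq c_N=m,\qquad m=c'_0\geq c'_1\geq\dots\geq c'_N=0
\]
such that, whenever $P_i=\Bw$, each of the intervals $I_i=[c_{i-1},c_i]$ and $I'_i=[c'_i,c'_{i-1}]$ contains at most one step. The cover is \emph{short} if, for every $i$, each of $I_i$ and $I'_i$ contains at most one $\gamma$-step.
\end{definition}

\begin{construction}\label{chain}
Fix a $P$-cover of $D$. Consider the lattice term
\[
M(x,p,q,z)=(x\wedge z)\vee(z\wedge p)\vee(x\wedge q).
\]
Its value is $p^{[x,z]}$ if $x\leq z$, and $q^{[z,x]}$ if $z\leq x$. If $P_i=\Fw$, put $\varphi_i(x,y)=y^{I_i}$ and $\psi_i(x,y)=y^{I'_i}$. If $P_i=\Bw$, put
\[
\varphi_i(x,y)=\begin{cases}c_i&\text{if }x^{I_i}=y^{I_i},\\ c_{i-1}&\text{otherwise,}\end{cases}
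\qquad
\psi_i(x,y)=\begin{cases}c'_i&\text{if }x^{I'_i}=y^{I'_i},\\ c'_{i-1}&\text{otherwise.}\end{cases}
\]
Let $\mathbf D$ be the algebra on $D$ with operations
\[
t_i(x,y,z)=M(x,\varphi_i(x,y),\psi_i(x,y),z),\qquad 1\leq i\leq N,
\]
and let $b_i(x,z)=M(x,c_i,c'_i,z)$.
\end{construction}

\begin{lemma}\label{chainlem}
\begin{enumerate}[(i)]
\item The $t_i$ are $P$-terms for $\mathbf D$.
\item Every lattice congruence of $D$ is a congruence of $\mathbf D$.
\item If $P_1=\Fw$, then $t_1(x,y,z)=t_1(x,z,y)$. If $P_1=\Bw$, then $t_1(x,y,z)$ differs from $x$ by at most $1$.
\item If $P_N=\Fw$, then $t_N(x,y,z)=t_N(y,x,z)$. If $P_N=\Bw$, then $t_N(x,y,z)$ differs from $z$ by at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $t_i(x,y,x)=x$, $b_0(x,z)=x$ and $b_N(x,z)=z$. Suppose that $x\leq z$, so that $t_i(x,y,z)=\varphi_i(x,y)^{[x,z]}$ and $b_i(x,z)=c_i^{[x,z]}$.

If $P_i=\Fw$, the two required equations follow from $x\vee x^{I_i}=x\vee c_{i-1}$ and $z\wedge z^{I_i}=z\wedge c_i$.

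If $P_i=\Bw$, then $\varphi_i(x,x)=c_i$, which gives one equation. The other is clear if $\varphi_i(x,z)=c_{i-1}$. If not, then $x^{I_i}=z^{I_i}$, so $[x,z]$ and $I_i$ have no step in common and $c_{i-1}^{[x,z]}=c_i^{[x,z]}$.

The case $z\leq x$ is the same, with the order reversed and with $c'_i,\psi_i$ in place of $c_i,\varphi_i$.

(ii) It is enough to show that $\varphi_i$ and $\psi_i$ preserve every lattice congruence $\theta$. For $P_i=\Fw$ they are lattice polynomials. Let $P_i=\Bw$. If $c_{i-1}\mathrel\theta c_i$, all values of $\varphi_i$ are $\theta$-related. Otherwise $x^{I_i}$ depends only on $x/\theta$, so $\varphi_i(x,y)$ depends only on $x/\theta$ and $y/\theta$. The same applies to $\psi_i$.

(iii) If $P_1=\Fw$, then $\varphi_1=y\wedge c_1$ and $\psi_1=y\vee c'_1$, whence
\[
t_1(x,y,z)=(x\wedge z)\vee(y\wedge z\wedge c_1)\vee(x\wedge y)\vee(x\wedge c'_1).
\]
If $P_1=\Bw$, then $\varphi_1\leq1$ and $\psi_1\geq m-1$, and the claim follows from the description of $M$.

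(iv) If $P_N=\Fw$, then $\varphi_N=y\vee c_{N-1}$ and $\psi_N=y\wedge c'_{N-1}$. If $P_N=\Bw$, then $\varphi_N\geq m-1$ and $\psi_N\leq1$. Conclude as in (iii).
\end{proof}

\subsection*{Adding a single $\gamma$-class}
We now attach to the chain one new $\gamma$-class which meets every $\beta$-class.

\begin{construction}\label{fan}
Let $A(D)$ be the disjoint union of $D$ and $\bar D=D/\beta_D$. Put $\bar x=x/\beta_D$ for $x\in D$ and $\bar x=x$ for $x\in\bar D$. Define three equivalence relations on $A(D)$:
\begin{itemize}
\item $\alpha$ has the two classes $D$ and $\bar D$;
\item $\beta$ is the kernel of $x\mapsto\bar x$;
\item $\gamma$ has as classes $\bar D$ and the classes of $\gamma_D$.
\end{itemize}

Suppose that a short $P$-cover of $D$ is given. By Lemma~\ref{chainlem}(ii), $\bar D$ carries the quotient algebra $\bar{\mathbf D}=\mathbf D/\beta_D$. Let $J_i$ be the $\gamma$-step of $I_i$ if there is one, and a one-point subinterval of $I_i$ otherwise. Define $J'_i\subseteq I'_i$ in the same way. Then
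\begin{equation}\label{J}
p^{J_i}\mathrel{\beta_D}p\ \text{ for } p\in I_i,\qquad q^{J'_i}\mathrel{\beta_D}q\ \text{ for } q\in I'_i .
\end{equation}
Define $t_i(x,y,z)$ on $A(D)$ by the following mutually exclusive clauses.
\begin{enumerate}[(1)]
\item If $x,y,z\in D$, use the operation of $\mathbf D$.
\item If $x,z\in D$ and $y\in\bar D$, let $\hat y$ be the least element of the class $y$, and take
\[
M\bigl(x,\varphi_i(x,\hat y)^{J_i},\psi_i(x,\hat y)^{J'_i},z\bigr).
\]
\item Let $i=1$, $x\in D$ and $z\in\bar D$. If $P_1=\Fw$ and $y\in D$, take $t_1(x,z,y)$, as given by (2). If $P_1=\Bw$ and $y\in\bar D$, take the unique element of $x/\gamma_D$ lying in the $\beta_D$-class $t_1(\bar x,\bar y,\bar z)$.
\item Let $i=N$, $x\in\bar D$ and $z\in D$. If $P_N=\Fw$ and $y\in D$, take $t_N(y,x,z)$, as given by (2). If $P_N=\Bw$ and $y\in\bar D$, take the unique element of $z/\gamma_D$ lying in the $\beta_D$-class $t_N(\bar x,\bar y,\bar z)$.
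\item In all the remaining cases take $t_i(\bar x,\bar y,\bar z)\in\bar D$.
\end{enumerate}
The elements required in (3) and (4) exist by Lemma~\ref{chainlem}(iii) and (iv). Indeed, if two elements of $D$ differ by at most $1$, then the $\beta_D$-class of one meets the $\gamma_D$-class of the other.
\end{construction}

Note that the set $A(D)$ and the relations $\alpha,\beta,\gamma$ do not depend on $P$ or on the cover.

\begin{theorem}\label{fanthm}
Suppose that $D=\{0,\dots,m\}$ has a short $P$-cover.
\begin{enumerate}[(i)]
\item The operations of Construction~\ref{fan} are $P$-terms on $A(D)$, and they preserve $\alpha$, $\beta$ and $\gamma$.
\item We have $(0,m)\in\alpha(\beta\circ\alpha\gamma\circ\beta)$. If the first step of $D$ is a $\gamma$-step, then $(0,m)\notin\alpha\beta\circ_m\alpha\gamma$. If it is a $\beta$-step, then $(0,m)\notin\alpha\gamma\circ_m\alpha\beta$.
\end{enumerate}
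\end{theorem}

\begin{proof}
(i) The clause which applies depends only on $i$ and on the $\alpha$-classes of the arguments. The value is in $D$ in cases (1)--(4) and in $\bar D$ in case (5). Hence $\alpha$ is preserved.

The map $x\mapsto\bar x$ is a homomorphism onto $\bar{\mathbf D}$. In case (2) this follows from \eqref{J}. In the forward cases of (3) and (4) it follows from (2) and the symmetries in Lemma~\ref{chainlem}. In all other cases it holds by definition. Hence $\beta$ is preserved.

Since $\gamma\subseteq\alpha$, two triples which are componentwise $\gamma$-related fall under the same clause. In case (1), apply Lemma~\ref{chainlem}(ii). In case (2), each of $J_i$ and $J'_i$ lies in one $\gamma_D$-class, so the $\gamma$-class of the value depends only on those of $x$ and $z$. The forward cases of (3) and (4) reduce to (2). In the backward cases the value is $\gamma$-related to $x$, respectively to $z$. In case (5) the value lies in the $\gamma$-class $\bar D$. Hence $\gamma$ is preserved.

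It remains to check the equations. Let $b_0$ and $b_N$ be the projections. For $0<i<N$, extend $b_i$ by putting $b_i(x,z)=b_i(\bar x,\bar z)\in\bar D$ unless $x,z\in D$. Every equation of Definition~\ref{pattern} holds modulo $\beta$, since it holds in $\bar{\mathbf D}$. By inspection of the clauses, its two sides lie either both in $\bar D$ or both in $D$. In the first case they are equal, since $\beta$ is the identity on $\bar D$.

In the second case, if all the variables are in $D$, we apply Lemma~\ref{chainlem}(i). Three possibilities are left.
\begin{itemize}
\item The equation is $t_i(x,y,x)=x$, with $x\in D$ and $y\in\bar D$. It holds by (2).
\item The equation is the one involving $b_0$, with $x\in D$ and $z\in\bar D$. If $P_1=\Fw$, then $t_1(x,x,z)=t_1(x,z,x)=x$. If $P_1=\Bw$, then $t_1(x,z,z)$ is both $\beta_D$-related and $\gamma_D$-related to $x$, so it equals $x$.
\item The equation is the one involving $b_N$, with $x\in\bar D$ and $z\in D$. This is symmetrical to the previous case.
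\end{itemize}

(ii) We have $0\mathrel\alpha m$ and $0\mathrel\beta\bar0\mathrel{\alpha\gamma}\bar m\mathrel\beta m$. The $\alpha$-class of $0$ is $D$, and there a factor $\alpha\beta$ or $\alpha\gamma$ allows a move by at most one step, with the corresponding label. So $m$ factors can lead from $0$ to $m$ only if they match the labels of the steps in order.
\end{proof}

\subsection*{A construction for longer compositions}
This subsection is needed only for Theorem~\ref{spec}. For $k\geq2$ and $j\geq1$ put
\begin{equation}\label{L}
\pi=\begin{cases}k&\text{if $k$ is even,}\\k+1&\text{if $k$ is odd,}\end{cases}\qquad\qquad L=(j-1)\pi+k .
\end{equation}
Thus $L$ is the value displayed in Theorem~\ref{spec}. The two-element factor below is used in the same way as in \cite[Section 3]{L}.

\begin{lemma}\label{lower}
There is a finite algebra which generates a $2j$-distributive variety and in which $\alpha(\beta\circ_k\gamma)\subseteq\alpha\beta\circ_{L-1}\alpha\gamma$ fails.
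\end{lemma}

\begin{proof}
Let $D$ have $L$ steps, the first labelled $\beta$. Let $P=\Fw\Bw\dots\Fw$ have length $N=2j-1$. A $P$-cover is given by $c_{2h}=h\pi$ and $c_{2h+1}=h\pi+k$ for $0\leq h<j$, together with $c'_i=c_{N-i}$. Thus $I'_i=I_{N+1-i}$. If $j=1$, the algebra $\mathbf D$ with $\alpha=D^2$ is as required, so let $j\geq2$.

By Lemma~\ref{chainlem}(ii), each $I_g$ carries an algebra $\mathbf I_g$ for which $x\mapsto x^{I_g}$ is a homomorphism from $\mathbf D$. The restrictions of $\beta_D$ and $\gamma_D$ to $I_g$ are congruences of $\mathbf I_g$. We identify $\mathbf D$ with a subalgebra of $\mathbf E=\prod_{g=1}^N\mathbf I_g$ by means of these homomorphisms. Let $\mathbf 2$ be the algebra on $\{0,1\}$ with the $P$-terms
\[
t_1=x\wedge(y\vee z),\qquad t_i=x\wedge z\quad(1<i<N),\qquad t_N=z\wedge(x\vee y).
\]

We claim that $B=(\{1\}\times D)\cup(\{0\}\times E)$ is a subuniverse of $\mathbf 2\times\mathbf E$. Suppose that $t_i$ is applied to three elements of $B$ and that the result has first component $1$. In both $\mathbf 2$ and $\mathbf E$, the operation $t_1$ is symmetric in its last two arguments and $t_N$ is symmetric in its first two. So we may assume that the first and the third argument lie in $\{1\}\times D$.

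Let then $x,z\in D$ and $y=(y_g)\in E$. The $g$-th component of $t_i(x,y,z)$ is $M(x,\varphi_i(x,y_g),\psi_i(x,y_g),z)^{I_g}$. The map $p\mapsto p^{I_g}$ is a lattice homomorphism. It is constant on $I_i$ unless $g=i$, and constant on $I'_i$ unless $g=N+1-i$. Therefore
\[
t_i(x,y,z)=M\bigl(x,\varphi_i(x,y_i),\psi_i(x,y_{N+1-i}),z\bigr)\in D,
\]
which proves the claim.

Let $\alpha$ be the kernel of the projection of $B$ onto $\{0,1\}$. Let $\beta$ and $\gamma$ ignore the first component and be given by $\beta_D$ and $\gamma_D$ on each $I_g$. The endpoints of every $I_g$ are related by $\beta\circ_k\gamma$. Passing through $\{0\}\times E$, we see that $((1,0),(1,L))\in\alpha(\beta\circ_k\gamma)$. The $\alpha$-class of $(1,0)$ is a copy of $D$, on which $\beta$ and $\gamma$ induce $\beta_D$ and $\gamma_D$. Hence at least $L$ factors are needed to reach $(1,L)$.
\end{proof}

\section{Day's Theorem for $n$ odd and for mixed conditions}\label{day}

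\begin{proof}[Proof of Theorem~\ref{odd}]
Let $n=2j+1$. Let $D$ have $m=2n-3=4j-1$ steps, labelled $\gamma,\beta,\dots,\gamma$. For the pattern $(\Fw\Bw)^j$, put
\[
c_0=0,\qquad c_{2h-1}=4h-2,\quad c_{2h}=4h-1\quad(1\leq h\leq j),\qquad c'_i=m-c_i .
\]
The intervals $I_1,I_2,\dots,I_{2j}$ carry the labels
\[
\gamma\beta,\quad\gamma,\quad\beta\gamma\beta,\quad\gamma,\quad\dots,\quad\beta\gamma\beta,\quad\gamma,
\]
and the intervals $I'_i$ are their mirror images. So this is a short cover. By Theorem~\ref{fanthm}, the resulting algebra on $A(D)$ generates an $n$-distributive variety which is not $(2n-3)$-modular. Finally, $|D|=2n-2$ and $|\bar D|=n$.
\end{proof}

We now show that Construction~\ref{fan} gives the optimal value for every pattern. This requires a matching upper bound.

\subsection*{Shortening a walk}
Fix a pattern $P$ and a number $k\geq2$. Let $\mathbf G$ be the free algebra on $x_0,\dots,x_k$ in the variety defined by the equations for $P$-terms. This variety is idempotent.

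Let $\alpha$ be the congruence generated by $(x_0,x_k)$. Let $\beta$ and $\gamma$ be generated by the pairs $(x_{l-1},x_l)$ with $l$ odd and with $l$ even, respectively. Put $\theta_s=\beta$ for $s$ odd and $\theta_s=\gamma$ for $s$ even. As usual, to prove that every variety with $P$-terms satisfies $\alpha(\beta\circ_k\gamma)\subseteq\alpha\theta_\sigma\circ\dots\circ\alpha\theta_\tau$, it is enough to show that $(x_0,x_k)$ belongs to the right-hand side in $\mathbf G$.

Consider the bipartite graph whose \emph{odd} vertices are the $\beta$-classes and whose \emph{even} vertices are the $\gamma$-classes. For vertices of opposite parity, write $C\sim C'$ if they intersect, and $C\approx C'$ if their intersection contains an element $\alpha$-related to $x_0$. Let $\dist$ be the distance with respect to $\sim$.

Terms act on vertices of equal parity, and they preserve both $\sim$ and $\approx$. Moreover, the equation $t_i(x,y,x)=x$ gives
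\begin{equation}\label{absorb}
U\approx U',\quad Q\sim Q',\quad V\approx V'\quad\Longrightarrow\quad t_i(U,Q,V)\approx t_i(U',Q',V').
\end{equation}

A \emph{walk} is a sequence of vertices $C_\sigma\sim C_{\sigma+1}\sim\dots\sim C_\tau$ in which $C_s$ has the parity of $s$. It is an \emph{$\alpha$-walk} if consecutive vertices are related by $\approx$. A \emph{route} is an $\alpha$-walk with $x_0\in C_\sigma$ and $x_k\in C_\tau$. A route with these indices exists if and only if $(x_0,x_k)\in\alpha\theta_\sigma\circ\dots\circ\alpha\theta_\tau$. By congruence distributivity, for fixed $\sigma$ there are routes for all sufficiently large $\tau$.

Since no vertex is isolated, two vertices at distance at most $h$ are joined by a walk with exactly $h$ edges, whenever $h$ has the right parity.

Let $K_0,\dots,K_{k+1}$ be the vertices such that $K_l$ has the parity of $l$ and $x_l\in K_l\cap K_{l+1}$. Thus $K_0\sim K_1\sim\dots\sim K_{k+1}$. By idempotence, any two vertices can be written with a common term:
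\begin{equation}\label{rep}
C=w(K_{l_1},\dots,K_{l_p}),\qquad C'=w(K_{l'_1},\dots,K_{l'_p}),
\end{equation}
where the $l_i$ have the parity of $C$ and the $l'_i$ have that of $C'$. Any such representation gives $\dist(C,C')\leq\max_i|l_i-l'_i|$. If $C\sim C'$, there is a representation with $|l_i-l'_i|=1$ for all $i$.

\begin{lemma}\label{ladder}
Let $\sigma=s_0\leq s_1\leq\dots\leq s_N\leq\tau$. Let $U_\sigma,\dots,U_{s_N}$ and $V_\sigma,\dots,V_\tau$ be $\alpha$-walks such that
\begin{align*}
\dist(U_{s_{i-1}},V_{s_i})&\leq s_i-s_{i-1}&&\text{whenever $P_i=\Fw$,}\\
\dist(V_{s_{i-1}},U_{s_i})&\leq s_i-s_{i-1}&&\text{whenever $P_i=\Bw$.}
\end{align*}
Then there is an $\alpha$-walk $W_\sigma,\dots,W_\tau$ with $W_\sigma=U_\sigma$ and $W_\tau=V_\tau$.
\end{lemma}

\begin{proof}
For each $i$ choose a walk $Q_{s_{i-1}},\dots,Q_{s_i}$ joining the two vertices in the hypothesis, and put $W_s=t_i(U_s,Q_s,V_s)$ for $s_{i-1}\leq s\leq s_i$. By \eqref{absorb} this is an $\alpha$-walk. In both cases it leads from $b_{i-1}(U_{s_{i-1}},V_{s_{i-1}})$ to $b_i(U_{s_i},V_{s_i})$. So these walks fit together into one from $U_\sigma$ to $V_{s_N}$. Continue with $W_s=V_s$ for $s\geq s_N$.
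\end{proof}

Given a route $C_\sigma,\dots,C_{\tau+2}$, we can take $U_s=C_s$ and $V_s=C_{s+2}$. The condition for $\Bw$ then holds as soon as $s_i>s_{i-1}$. Therefore the route can be replaced by one with indices $\sigma,\dots,\tau$, provided that $\sigma=s_0<\dots<s_N\leq\tau$ can be chosen so that
\begin{equation}\label{shortcut}
\dist(C_{s_{i-1}},C_{s_i+2})\leq s_i-s_{i-1}\qquad\text{whenever $P_i=\Fw$.}
\end{equation}

\subsection*{Exact levels for mixed conditions}
Let $P$ have length $n-1$ and write
\[
P=\Bw^{k_0}\Fw\,\Bw^{k_1}\Fw\cdots\Fw\,\Bw^{k_f},\qquad k_i\geq0 .
\]
If $f=0$, put $\mu(P)=\mu'(P)=n$. Otherwise, let $o$ be the number of indices $i$ with $0<i<f$ and $k_i$ odd, and put
\begin{align*}
\mu(P)&=n+f+o+\begin{cases}1&\text{if $k_0$ and $k_f$ are both odd,}\\0&\text{otherwise,}\end{cases}\\
\mu'(P)&=n+f+o+\begin{cases}1&\text{if $k_0$ and $k_f$ are both even,}\\0&\text{otherwise.}\end{cases}
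\end{align*}

\begin{theorem}\label{mixed}
Let $P$ be a pattern, $\mu=\mu(P)$ and $\mu'=\mu'(P)$.
\begin{enumerate}[(i)]
\item Every variety with $P$-terms satisfies
\[
\alpha(\beta\circ\gamma\circ\beta)\subseteq\alpha\beta\circ_\mu\alpha\gamma\quad\text{and}\quad\alpha(\beta\circ\gamma\circ\beta)\subseteq\alpha\gamma\circ_{\mu'}\alpha\beta .
\]
In particular, it is $\mu$-modular and $\mu'$-reversed-modular.
\item A labelled chain has a short $P$-cover if it begins with $\gamma$ and has fewer than $\mu$ steps, or if it begins with $\beta$ and has fewer than $\mu'$ steps.
\item There are finitely generated varieties with $P$-terms which are not $(\mu-1)$-modular, respectively not $(\mu'-1)$-reversed-modular.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\sigma\in\{1,2\}$ define a sequence by $s_0=\sigma$ and the following rule. If $P_i=\Bw$, then $s_i=s_{i-1}+1$. If $P_i=\Fw$, then $s_i$ is the least odd number which is at least $s_{i-1}+2$. Put $\ell_\sigma(P)=s_N-\sigma+1$.

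A letter $\Fw$ adds $2$ to an odd value and $3$ to an even one, and the result is always odd. Hence, for $f\geq1$, we have $\ell_\sigma(P)=n+f+o$ if $\sigma+k_0$ is odd, and $\ell_\sigma(P)=n+f+o+1$ otherwise. For $f=0$ we have $\ell_\sigma(P)=n$. Thus
\[
\mu=\min\{\ell_1(P),\ell_1(P^{\mathrm{rev}})\},\qquad\mu'=\min\{\ell_2(P),\ell_2(P^{\mathrm{rev}})\}.
\]

(i) Take $k=3$. The only odd $K_l$ are $K_1$ and $K_3$, so by \eqref{rep} every vertex is at distance at most $2$ or $3$ from every odd vertex, according to its parity. Hence the above sequence satisfies \eqref{shortcut} for every route. Starting from a long route whose length has the appropriate parity, and shortening it repeatedly, we obtain a route with indices $\sigma,\dots,s_N$. This gives the bounds $\ell_\sigma(P)$. A variety with $P$-terms has $P^{\mathrm{rev}}$-terms, so the bounds $\ell_\sigma(P^{\mathrm{rev}})$ hold as well.

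(ii) Let $\sigma=1$ if the chain begins with $\gamma$, and $\sigma=2$ otherwise. Then $\{c,c+1\}$ is a $\gamma$-step exactly when $c+\sigma$ is odd. If $m$ is the number of steps, the hypothesis gives $m\leq s_N-\sigma$, both for $P$ and for $P^{\mathrm{rev}}$.

Put $c_i=\min\{s_i-\sigma,m\}$. If $P_i=\Bw$, then $I_i$ has at most one step. If $P_i=\Fw$, then there is just one odd $s$ with $s_{i-1}\leq s<s_i$, so $I_i$ has at most one $\gamma$-step. Define $\tilde c_i$ in the same way from $P^{\mathrm{rev}}$, and put $c'_i=\tilde c_{N-i}$. This is a short $P$-cover.

(iii) follows from (ii) and Theorem~\ref{fanthm}.
\end{proof}

\begin{remark}\label{values}
For the J\'onsson pattern, $\mu=2n-1$ if $n$ is even and $\mu=2n-2$ if $n$ is odd. For the alvin pattern, $\mu=2n-2$ for all $n\geq2$. So Theorem~\ref{mixed} also gives a proof of Theorem~\ref{known}(iii) without induction.
\end{remark}

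\section{From Day terms to Gumm and J\'onsson terms}\label{gumm}

In this section $\mathcal V$ is a variety with Day terms $u_0,\dots,u_r$, where $r\geq2$. For $i>r$ let $u_i$ be the projection onto the last variable, so that \eqref{D0}--\eqref{D2} hold for all $i$. Put
\[
v_i(x,z)=u_{2i}(x,x,z,z)=u_{2i+1}(x,x,z,z).
\]
Then $v_0(x,z)=x$, and $v_i(x,z)=z$ whenever $2i+1\geq r$.

Let $\alpha,\beta,\gamma$ be congruences of an algebra in $\mathcal V$, and suppose that $a\mathrel\alpha c$ and $a\mathrel\beta b\mathrel\gamma c$. Day terms and J\'onsson terms are idempotent. Hence, in proving Theorem~\ref{conv}, we may pass to the idempotent reduct and assume that the algebra is generated by $a,b,c$.

Put $X=c/\alpha$ and $Y=c/\gamma$. These are subuniverses. Every $\beta$-class meets both of them, since $w(a,b,c)$ is $\beta$-related to $w(a,a,c)\in X$ and to $w(b,b,c)\in Y$. For $\beta$-classes $p$ and $q$ define:
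\begin{itemize}
\item $p\mathrel Sq$ if there are $f\in p\cap X$ and $g\in q\cap X$ with $f\mathrel\gamma g$;
\item $p\mathrel Tq$ if there are $h\in p\cap Y$ and $k\in q\cap Y$ with $h\mathrel\alpha k$;
\item $p\mathrel{S'}q$ if there are $f\in p\cap X$ and $g\in q$ with $f\mathrel\gamma g$.
\end{itemize}
Observe that exchanging $\alpha$ and $\gamma$ exchanges $S$ and $T$. For $e,e'\in X$ and $m\geq0$,
\begin{equation}\label{translate}
e/\beta\mathrel{S^m}e'/\beta\quad\Longleftrightarrow\quad(e,e')\in\alpha\beta\circ_{2m+1}\alpha\gamma .
\end{equation}

We want short $S$-chains, but the chains which can be shortened are those for the reflexive and symmetric relation $R=S\cap T$. Part (i) of the next lemma is akin to the tolerance intersection property of congruence modular varieties \cite{CHL}.

\begin{lemma}\label{shift}
Let $i\geq1$.
\begin{enumerate}[(i)]
\item If $p\mathrel Sq$, then $v_{i-1}(p,q)\mathrel Rv_i(p,q)$. Hence $S^*=R^*$.
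\item If $p_0\mathrel Rp_1\mathrel Rp_2$, then $v_{i-1}(p_0,p_1)\mathrel Rv_i(p_1,p_2)$.
\item If $p_0\mathrel Rp_1\mathrel{S'}p_2$, then $v_{i-1}(p_0,p_1)\mathrel{S'}v_i(p_1,p_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f,g$ witness $p\mathrel Sq$. The elements $v_{i-1}(f,g)$ and $v_i(f,g)$ lie in $X$ and are $\gamma$-related to $f$, so they witness $S$.

Choose $h\in p\cap Y$ and $k\in q\cap Y$, and consider
\[
u_{2i-1}(h,f,g,k)\in v_{i-1}(p,q),\qquad u_{2i}(h,f,g,k)\in v_i(p,q).
\]
Since $f\mathrel\gamma g$, both lie in $Y$ by \eqref{D0}. Since $f\mathrel\alpha g$, they are $\alpha$-related by \eqref{D2}. So they witness $T$. Letting $i$ vary, we obtain an $R$-chain from $p$ to $q$.

(ii) Let $f,g$ and $h,k$ witness $p_0\mathrel Sp_1$ and $p_0\mathrel Tp_1$. Let $f',g'$ and $h',k'$ witness $p_1\mathrel Sp_2$ and $p_1\mathrel Tp_2$. Put
\[
e=u_{2i-1}(f,h,k,f')\in v_{i-1}(p_0,p_1),\qquad e'=u_{2i}(g,h',k',g')\in v_i(p_1,p_2).
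\]
By \eqref{D2},
\[
e\mathrel\gamma u_{2i-1}(f,c,c,f')=u_{2i}(f,c,c,f')\mathrel\gamma e'.
\]
By \eqref{D0}, $e\mathrel\alpha u_{2i-1}(c,h,h,c)=c$ and $e'\mathrel\alpha u_{2i}(c,h',h',c)=c$. So $e,e'$ witness $S$. Exchanging the roles of $\alpha$ and $\gamma$, we see that $u_{2i-1}(h,f,g,h')$ and $u_{2i}(k,f',g',k')$ witness $T$.

(iii) Define $e$ and $e'$ as in (ii), where now $f',g'$ witness $p_1\mathrel{S'}p_2$, and $h'\in p_1\cap Y$ and $k'\in p_2\cap Y$ are arbitrary. The proofs that $e\mathrel\gamma e'$ and $e\in X$ are unchanged.
\end{proof}

\begin{lemma}\label{collapse}
\begin{enumerate}[(i)]
\item If $r=2m+1$, then $S^*\subseteq S^m$ and $S^*\circ S'\subseteq S^{m-1}\circ S'$.
\item Let $r=2m+2$, $p\mathrel{S^*}q$ and $e\in q$. Then there is $e'$ such that $p\mathrel{S^m}e'/\beta$ and $e'\mathrel\gamma e$. If $e\in X$, then $e'$ can be chosen in $X$.
\end{enumerate}
\end{lemma}

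\begin{proof}
By Lemma~\ref{shift}(i) we may start from an $R$-chain, which can be taken arbitrarily long since $R$ is reflexive. Given a chain $p_0\mathrel Rp_1\mathrel R\cdots\mathrel Rp_\ell$, put
\[
p'_i=v_i(p_i,p_{i+1}),\qquad 0\leq i\leq\ell-1 .
\]
By Lemma~\ref{shift}(ii) this is an $R$-chain with $\ell-1$ steps. It begins at $p_0$, and it ends at $p_\ell$ if $2\ell-1\geq r$. By Lemma~\ref{shift}(iii), for $\ell\geq2$ the same holds for chains whose last step is only an $S'$-step.

(i) Here $m\geq1$, and the reduction preserves the endpoints as long as $\ell\geq m+1$. So we arrive at a chain with $m$ steps.

(ii) The reduction preserves the endpoints as long as $\ell\geq m+2$. So we arrive at an $R$-chain $p=p_0,\dots,p_{m+1}=q$. Applying the reduction once more gives $p\mathrel{R^m}v_m(p_m,q)$. Let $f,g$ witness $p_m\mathrel Sq$, and put $e'=u_{2m+1}(f,f,g,e)\in v_m(p_m,q)$. By \eqref{D2},
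\[
e'\mathrel\gamma u_{2m+1}(f,f,f,e)=u_r(f,f,f,e)=e .
\]
If $e\in X$, then $e'\in X$, because $X$ is a subuniverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
By Gumm's Theorem, the identity
\[
\alpha(\beta\circ\gamma)\subseteq\alpha(\gamma\circ\beta)\circ(\alpha\beta+\alpha\gamma)
\]
holds. Taking converses and exchanging $\beta$ and $\gamma$, so does
\[
\alpha(\beta\circ\gamma)\subseteq(\alpha\beta+\alpha\gamma)\circ\alpha(\gamma\circ\beta).
\]

Let $r=2m+2$. By the first identity there is $e$ with $a\mathrel\gamma e$ and $c/\beta\mathrel{S^*}e/\beta$. Lemma~\ref{collapse}(ii) gives $e'$ with $a\mathrel\gamma e'$ and $c/\beta\mathrel{S^m}e'/\beta$. Choose $f\in X$ in the $\beta$-class of $e'$. Then $(a,f)\in\alpha(\gamma\circ\beta)$, and $(f,c)\in\alpha\beta\circ_{r-1}\alpha\gamma$ by \eqref{translate}. Since $\alpha(\gamma\circ\beta)\circ\alpha\beta=\alpha(\gamma\circ\beta)$, we get
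\[
(a,c)\in\alpha(\gamma\circ\beta)\circ(\alpha\gamma\circ_{r-2}\alpha\beta).
\]
So $\mathcal V$ is $r$-Gumm.

Let $r=2m+1$. By the second identity, $(a/\beta,c/\beta)\in S^*\circ S'$. By Lemma~\ref{collapse}(i) and \eqref{translate},
\[
(a,c)\in(\alpha\beta\circ_{r-2}\alpha\gamma)\circ\alpha(\gamma\circ\beta).
\]
As $r-2$ is odd, taking converses and exchanging $\beta$ and $\gamma$ turns the identity just proved into the $r$-Gumm identity.

Finally, suppose that $\mathcal V$ is congruence distributive, so that $a/\beta\mathrel{S^*}c/\beta$. If $r$ is odd, Lemma~\ref{collapse}(i) and \eqref{translate} give $(a,c)\in\alpha\beta\circ_r\alpha\gamma$. So $\mathcal V$ is $r$-distributive, and therefore also $r$-alvin. If $r$ is even, Lemma~\ref{collapse}(ii) with $p=a/\beta$ and $e=c$ gives $(a,c)\in\alpha\beta\circ_r\alpha\gamma$. With $p=c/\beta$ and $e=a$ it gives $(a,c)\in\alpha\gamma\circ_r\alpha\beta$.
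\end{proof}

\section{The distributivity spectrum}\label{spectrum}

We return to the graph of Section~\ref{day}. Now $P$ is the J\'onsson pattern of length $n-1$, $k\geq2$ is arbitrary, and all routes begin with the index $1$. We put $j=\lfloor n/2\rfloor$ and define $\pi$ and $L$ by \eqref{L}.

\subsection*{Increasing routes}
A pair $(C,C')$ of vertices is \emph{increasing} if it has a representation \eqref{rep} with $l_i\leq l'_i+1$ for all $i$. A route is \emph{increasing} if $(C_s,C_t)$ is increasing whenever $s\leq t$.

\begin{lemma}\label{normal}
If there is a route $C_1,\dots,C_\tau$, then there is an increasing route of the same length.
\end{lemma}

\begin{proof}
For $0\leq l\leq k$, let $\lambda_l$ be the endomorphism of $\mathbf G$ given by $x_i\mapsto x_{\max(i,l)}$. It preserves $\beta$ and $\gamma$. For every $g\in G$ we have
\[
\lambda_0(g)=g,\qquad\lambda_{l-1}(g)\mathrel{\theta_l}\lambda_l(g),\qquad\lambda_k(g)=x_k .
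\]
Hence, if $g\mathrel\alpha x_0$, the endomorphism $\Phi_g$ given by $x_l\mapsto\lambda_l(g)$ preserves $\alpha$, $\beta$ and $\gamma$. It sends $x_0$ to $g$ and fixes $x_k$. Moreover, $g\mathrel{\theta_s}g'$ implies $\Phi_g(h)\mathrel{\theta_s}\Phi_{g'}(h)$ for every $h$.

By hypothesis there are elements $x_0=g_0,g_1,\dots,g_\tau=x_k$ such that $g_{s-1}\mathrel{\alpha\theta_s}g_s$ for all $s$. Define
\[
e_{-2}=e_{-1}=x_0,\qquad e_s=\Phi_{e_{s-2}}(g_s)\quad(0\leq s\leq\tau).
\]
Then $e_0=x_0$ and $e_\tau=x_k$. By induction $e_s\mathrel\alpha e_{s-2}\mathrel\alpha x_0$. Also by induction, $e_{s-1}\mathrel{\theta_s}e_s$, because $e_{s-3}\mathrel{\theta_s}e_{s-2}$ and $g_{s-1}\mathrel{\theta_s}g_s$. So the classes $C_s=e_s/\theta_s$ form a route.

Let $H(g)$ be the subuniverse generated by $\lambda_0(g),\dots,\lambda_k(g)$. It is closed under every $\lambda_l$, and $e_{s+2}\in H(e_s)$. Therefore $e_t\in H(e_s)$ whenever $t-s$ is even and nonnegative.

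Let $O$ be the subuniverse of $\mathbf G^2$ generated by the pairs $(x_i,x_{i'})$ with $i\leq i'$. It contains every pair $(g,\lambda_l(g))$, so by idempotence it contains $\{g\}\times H(g)$. Given $s\leq t$, choose $s'\in\{s-1,s\}$ with the parity of $t$. Then $e_{s'}\in C_s$, $e_t\in C_t$ and $(e_{s'},e_t)\in O$. Since each class of $x_i$ is $K_i$ or $K_{i+1}$, the pair $(C_s,C_t)$ is increasing.
\end{proof}

\begin{lemma}\label{first}
There is a route of length $\tau$ for every $\tau\geq L$ if $n$ is even, and for every $\tau\geq L+1$ if $n$ is odd.
\end{lemma}

\begin{proof}
In an increasing route,
\[
\dist(C_s,C_{s+k+1})\leq k-1\qquad\text{for $s$ odd.}
\]
Indeed, in an increasing representation of this pair the parities force $l_i\geq1$ and $l'_i\leq k$, so that $-1\leq l'_i-l_i\leq k-1$.

Put $s_{2h}=h\pi+1$ and $s_{2h+1}=h\pi+k$ for $0\leq h<j$. If $n$ is odd, put also $s_{2j}=L+1$. Then \eqref{shortcut} holds for every increasing route, and $s_N$ equals $L$ or $L+1$ according as $n$ is even or odd. Start from a long route and apply Lemmas~\ref{normal} and~\ref{ladder} alternately.
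\end{proof}

\subsection*{Saving one factor when $n$ is odd}
In the next lemma the J\'onsson terms are used twice. In the reversed order they produce two $\alpha$-walks, and in the original order they join these walks by means of Lemma~\ref{ladder}.

\begin{lemma}\label{second}
If $n=2j+1$ and $k\geq4$, then there is a route of length $L$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{first} and~\ref{normal} there is an increasing route $C_1,\dots,C_{L+2}$.

\emph{Step 1: auxiliary vertices.}
The endomorphism which sends $x_0$ to $x_1$ and $x_k$ to $x_{k-1}$, and fixes the other generators, preserves $\beta$ and $\gamma$. It induces a map $C\mapsto\widehat C$ on vertices, which commutes with terms. This map sends $K_0$ to $K_2$ and $K_{k+1}$ to $K_{k-1}$, and fixes the other $K_l$. Using \eqref{rep} we obtain the following facts.
\begin{enumerate}[(a)]
\item If $C\sim C'$, then $C\sim\widehat{C'}$ and $\widehat C\sim\widehat{C'}$.
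\item If $k$ is even, $s$ is even, $t$ is odd and $s<t$, then $\dist(\widehat C_s,\widehat C_t)\leq k-3$. Indeed, after the map is applied to an increasing representation, the indices satisfy $l_i\geq2$, $l'_i\leq k-1$ and $l_i\leq l'_i+1$.
\item If $k$ is odd, any two vertices of opposite parity are at distance at most $k$.
\end{enumerate}

For each odd $s$ with $s+k-1\leq L$ we claim that there is a vertex $Y_s$ such that
\begin{equation}\label{Y}
\widehat C_{s+1}\sim Y_s\sim\widehat C_{s+3},\qquad\dist(Y_s,C_{s+k+1})\leq k-3 .
\end{equation}
If $k=4$, take $Y_s=\widehat C_{s+4}$ and use (a) and (b).

If $k\geq5$, let $Y_s$ be the image of $\widehat C_{s+2}$ under the map induced by $\lambda_2$. On odd vertices this map sends $K_1$ to $K_3$ and fixes the other $K_l$. The two adjacencies are checked on the pairs $K_l\sim K_{l\pm1}$ with $l$ odd, as in (a). An increasing representation of $(C_{s+2},C_{s+k+1})$ yields a representation of $(Y_s,C_{s+k+1})$ in which
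\[
l_i\geq3,\qquad l'_i\leq k,\qquad l_i\leq\max\{3,l'_i+1\}.
\]
So $l'_i-l_i\leq k-3$. Moreover $l_i-l'_i$ is at most $2$ if $k$ is odd and at most $3$ if $k$ is even, and in both cases this is at most $k-3$. The claim follows.

By \eqref{Y} we can fix a walk $Q^s_s,\dots,Q^s_{s+k-1}$ which begins with $C_s,\widehat C_{s+1},Y_s$ and ends with $C_{s+k+1}$.

\emph{Step 2: two $\alpha$-walks.}
In the rest of the proof $t_i$ and $b_i$ denote terms for the reversed pattern $(\Bw\Fw)^j$. Write $[i]_s=b_i(C_s,C_{s+2})$. Then $[i]_s\approx[i]_{s+1}$. If $i$ is odd, then also
\[
[i-1]_s=t_i(C_s,C_{s+2},C_{s+2})\approx t_i(C_{s+1},C_{s+1},C_{s+3})=[i]_{s+1}.
\]
For $0\leq h<j$ and $s$ as in Step 1, the vertices
\[
t_{2h+2}(C_t,Q^s_t,C_{t+2}),\qquad s\leq t\leq s+k-1,
\]
form an $\alpha$-walk from $[2h+1]_s$ to $[2h+2]_{s+k-1}$, by \eqref{absorb}. If $h<j-1$ and $s+\pi\leq L$, we continue it by one or two steps to $[2h+3]_{s+\pi}$. Call the resulting $\alpha$-walk $Z(h,s)$.

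Let $V_1,\dots,V_L$ be the concatenation of the walks $Z(h,h\pi+1)$ for $0\leq h<j$. Thus $V_L=[2j]_L=C_{L+2}$.

Let $U$ begin with $U_1=[0]_1=C_1$, $U_2=[1]_2$ and $U_3=[1]_3$, and continue with the walks $Z(h,h\pi+3)$ for $0\leq h<j-1$. In this way we arrive at $[2j-1]_{e-1}$, where $e=(j-1)\pi+4\leq L$. We add the last vertex $U_e=t_{2j}(C_e,\widehat C_e,C_{e+2})$, which gives an $\alpha$-walk by (a) and \eqref{absorb}.

For $0\leq h<j$ and $s=h\pi+1$ we have
\begin{equation}\label{UV}
V_{s+2}=t_{2h+2}(C_{s+2},Y_s,C_{s+4}),\qquad U_{s+3}=t_{2h+2}(C_{s+3},\widehat C_{s+3},C_{s+5}).
\end{equation}

\emph{Step 3: joining the walks.}
We apply Lemma~\ref{ladder} to $U$ and $V$ with the original pattern $(\Fw\Bw)^j$ and with
\[
s_0=1,\qquad s_{2h+1}=h\pi+3,\qquad s_{2h+2}=h\pi+4\qquad(0\leq h<j).
\]
The conditions for $\Bw$ read $V_{h\pi+3}\sim U_{h\pi+4}$. They hold by \eqref{UV} and \eqref{Y}.

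For the conditions for $\Fw$, let $s=h\pi+1$. By (a), \eqref{Y} and \eqref{UV},
\begin{equation}\label{bridge}
\begin{aligned}
b_{2h}(C_s,\widehat C_{s+2})&=t_{2h+1}(C_s,\widehat C_{s+2},\widehat C_{s+2})\sim t_{2h+1}(\widehat C_{s+1},\widehat C_{s+1},C_{s+3})\\
&=t_{2h+2}(\widehat C_{s+1},\widehat C_{s+1},C_{s+3})\sim V_{s+2}.
\end{aligned}
\end{equation}
For $h=0$ this says that $\dist(U_1,V_3)\leq2$, which is the first condition.

For $h\geq1$, put $t=(h-1)\pi+4$. We need $\dist(U_t,V_{s+2})\leq\pi-1$. If $k$ is odd, this is (c). If $k$ is even, then $s-t=k-3\geq1$, and we compare
\[
U_t=t_{2h}(C_t,\widehat C_t,C_{t+2})\qquad\text{with}\qquad b_{2h}(C_s,\widehat C_{s+2})=t_{2h}(C_s,\widehat C_{s+2},\widehat C_{s+2}).
\]
Corresponding arguments are at distance at most $k-3$. For the first argument we follow the route, for the second we use (b), and for the third we follow the route and use (a) at the last step. Together with \eqref{bridge}, this gives $\dist(U_t,V_{s+2})\leq k-1$.

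Lemma~\ref{ladder} now yields an $\alpha$-walk of length $L$ from $C_1$ to $C_{L+2}$. This is a route.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec}]
The upper bounds are Lemmas~\ref{first} and~\ref{second}. Lemma~\ref{lower} gives $J(n,k)\geq L$ for all $n$, since every $2j$-distributive variety is $(2j+1)$-distributive.

Let $n$ be odd. If $k=3$, then $L=2n-3$, and $J(n,3)>L$ by Theorem~\ref{odd}. If $k=2$, then $L=n-1$, and $J(n,2)>L$ because there are finitely generated $n$-distributive varieties which are not $(n-1)$-distributive \cite[Proposition 9.9]{L}.
\end{proof}

\section{Summing up and further remarks}\label{sum}

\begin{proof}[Proof of Theorem~\ref{pairs}]
The inequalities are necessary by Theorems~\ref{known} and~\ref{conv}.

For sufficiency, let $P$ be the J\'onsson pattern of length $n-1$ in case (i), and the alvin pattern of length $n-1$ in case (ii). By Remark~\ref{values}, the hypothesis says that $n\leq r\leq\mu(P)$.

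Let $D$ be the labelled chain with $r-1$ steps which begins with $\gamma$. By Theorem~\ref{mixed}(ii) it has both a short $P$-cover and a short $\Bw^{r-1}$-cover. Let $\mathbf A$ be the algebra on $A(D)$ with both families of operations given by Construction~\ref{fan}. By Theorem~\ref{fanthm}, the variety generated by $\mathbf A$ has $P$-terms and is not $(r-1)$-modular. It is $r$-modular by Theorem~\ref{mixed}(i), since $\mu(\Bw^{r-1})=r$.

By \cite[Proposition 9.9]{L} there is a finite algebra $\mathbf C$ generating a variety which is $n$-distributive, $n$-alvin and $n$-modular, but neither $(n-1)$-distributive nor $(n-1)$-alvin. The Gumm and alvin levels of a congruence distributive variety coincide \cite[Theorem 4]{LGA}, so this variety has Gumm level $n$.

Take the non-indexed product of $\mathbf A$ and $\mathbf C$ \cite{T}. This is the algebra on $A(D)\times C$ whose operations are all the pairs of term operations of equal arity. It has J\'onsson, Gumm or Day terms of a given length exactly when both factors do, so each of its levels is the maximum of the corresponding levels of the factors. It therefore generates a variety as required.
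\end{proof}

\begin{remark}
Theorem~\ref{odd} answers parts (a), (b) and (c) of \cite[Problem 10.4]{L} in the negative; for (a) and (b) a seven-element algebra suffices. Part (d) asks whether, for even $n\geq4$, every $n$-alvin variety satisfies
\[
\alpha(\beta\circ\gamma\circ\beta)\subseteq\alpha\gamma\circ_{2n-3}\alpha\beta .
\]
The answer is affirmative by Theorem~\ref{mixed}(i), since $\mu'=2n-3$ for this pattern.
\end{remark}

Theorem~\ref{mixed} treats all patterns but only three factors, while Theorem~\ref{spec} treats any number of factors but only the J\'onsson patterns. We have not obtained a common generalization. Lemma~\ref{second} shows that, for $k\geq4$, a pattern and its reverse used together can improve on the bound given by \eqref{shortcut} alone.

\begin{problem}
For an arbitrary pattern $P$ and $k\geq4$, find the least $m$ such that every variety with $P$-terms satisfies $\alpha(\beta\circ_k\gamma)\subseteq\alpha\beta\circ_m\alpha\gamma$.
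\end{problem}

\end{document}
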